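# Entropy efficiency and the generalized spectral radius: stirring with no optimal protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy efficiency of a finite set of mapping classes is the supremum of the topological entropy per generator over all their products. We show that this quantity reproduces the generalized spectral radius of a large class of integer matrices. Given finitely many matrices in the level two subgroup of $GL(d,\mathbb Z)$ which contract a common cone, we construct pure braids such that every product is pseudo-Anosov, with dilation equal to the spectral radius of the corresponding matrix product times a fixed factor per letter. There are two applications. First, for all but finitely many orientable surfaces of finite type, the mapping class group has a finite symmetric generating set for which no element has maximal efficiency, and the maximal efficiency is the logarithm of a transcendental number. The same holds for braid groups. Second, for a fixed number of strings, it is undecidable whether a given member of a finite list of pseudo-Anosov braids is the most efficient product of that list.

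## 1. Introduction

The entropy $h(f)$ of a surface mapping class is the least topological entropy of a homeomorphism in the class. For a pseudo-Anosov class it is the logarithm of the dilation. When a planar fluid is stirred by rods, the motion of the rods is a braid, called the *stirring protocol*, and its entropy bounds from below the rate at which material lines are stretched [BAS]. If each of finitely many basic motions costs one unit of effort, one is led to maximize the entropy per generator, or *efficiency*. We write $\mathrm{Eff}$ for the supremum, and call a protocol *optimal* if it attains this supremum.

Work on this problem has been a search for optimal protocols. Finn and Thiffeault [FT] give them for the standard generators on three and four strings. Boyland and Harrington [BH] found one for a single stirrer and two fixed obstacles. For $N$ obstacles they proved that the maximal efficiency tends to $\log 3$, and proposed a candidate optimum. Smith and Dunn [SD] proposed one for rods on a lattice. Two basic questions lie behind this work. Does an optimal protocol always exist? Can one always decide whether a candidate is optimal?

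Boyland and Harrington observed that efficiency is a nonlinear analog of the generalized spectral radius of a set of matrices. For matrices the first question is the finiteness conjecture of Lagarias and Wang [LW]. It fails for real matrices [BM, HMST], but holds for pairs of nonnegative matrices in $SL(2,\mathbb Z)$ [PS]. Undecidability for matrices is due to Blondel and Tsitsiklis [BT]. The analogy has been developed for isometry groups by Breuillard and Fujiwara [BF], and for mapping classes by Karlsson and Mohammadpour [KM], who prove periodic approximation results. The negative results just cited do not transfer to surfaces, since they depend on a finely tuned real parameter or on singular matrices. One also needs a way to prescribe the dilations of all the elements of a semigroup at once.

Our main theorem provides this. A *proper cone* is a closed convex cone with nonempty interior which contains no line. A family of matrices *contracts a cone* if there is a proper cone $C$ such that each member maps $C\setminus\{0\}$ into the interior of $C$. Every family of positive matrices does so. For a word $w=i_1\dots i_k$ we write $|w|=k$ and $A_w=A_{i_1}\cdots A_{i_k}$, and similarly for mapping classes.

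**Theorem 1.1.** *Let $\{A_i\}$ be a finite family in $GL(d,\mathbb Z)$ which contracts a cone, with each $A_i\equiv I \pmod 2$. Then there are an integer $n$, an algebraic number $\theta>1$, and pure braids $\beta_i$ on $n$ strings such that for every nonempty word $w$ the braid $\beta_w$ is pseudo-Anosov and*
$$h(\beta_w)=\log\rho(A_w)+|w|\log\theta .$$
*Without the congruence hypothesis, the same holds with mapping classes of a closed orientable surface in place of braids.*

Here $\rho$ is the spectral radius. One cannot allow arbitrary integer matrices, since dilations are algebraic units. We use Theorem 1.1 to answer both questions in the negative.

**Theorem 1.2.** *There is an $n_0$ with the following property. Let $G$ be the braid group or pure braid group on at least $n_0$ strings, or the mapping class group of an orientable surface of genus $g$ with $p$ punctures, where $g+p>n_0$. Then $G$ has a finite symmetric generating set $\mathcal X$ for which no element of $G$ is optimal. Moreover, $\exp(\mathrm{Eff}(\mathcal X))$ is transcendental.*

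For these basic motions, every periodic way of stirring can be improved.

**Theorem 1.3.** *There is an $n_1$ such that no algorithm decides, given a finite list of pseudo-Anosov pure braids on $n_1$ strings, whether the first is optimal in the semigroup generated by the list.*

Theorem 1.1 is proved in §3. The braids come from Penner's construction. We label curves by integer vectors in such a way that a multitwist acts as a shear by a symmetric matrix. We factor each $A_i$ into four real positive definite steps, and then tensor with a high power of a cubic unit. This makes the steps large enough to be replaced by integer ones while the required equations continue to hold exactly.

The closest earlier realization results concern a single map: see Pankau [Pa], Liechti and Pankau [LP], and Kenyon [Ke]. The use of high powers of a unit to produce intersection matrices appears in [Pa]. The use of lattice points deep inside a cone goes back to Lind [Li].

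In §4 and §5 we construct the matrix families to which Theorem 1.1 is applied. We give full proofs, but our claims of novelty concern the three theorems above and not these auxiliary linear examples. The family in §4 encodes a frustrated spin chain with hierarchical ground states, a phenomenon known from [GMRE]. The family in §5 encodes Post's correspondence problem.

The numbers $n_0$ and $n_1$ we obtain are enormous. We do not know whether either phenomenon occurs with few strings, or within the point-push groups of [BH].

## 2. Preliminaries

### 2.1. Linear algebra

Vectors are columns. A vector or matrix is *positive* if all its entries are. The Kronecker product satisfies $\rho(A\otimes B)=\rho(A)\rho(B)$. We use the standard fact that if $A$ preserves a proper cone and $v$ is interior to that cone, then
$$\lim_{k\to\infty}\|A^kv\|^{1/k}=\rho(A). \tag{2.1}$$
In particular, this holds for a nonnegative matrix and a positive vector.

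For a finite family $\{Q_i\}$ of positive matrices there is a constant $c$ such that
$$\|Q_w\|\le c\,\rho(Q_w)\quad\text{for all } w. \tag{2.2}$$
Indeed, the ratio of two entries of $Q_w$ is bounded in terms of its first and last factors, and $\rho(Q_w)$ is at least the smallest entry.

### 2.2. Entropy and efficiency

Mapping classes are composed as functions. We regard a braid on $n$ strings as a mapping class of the sphere with $n+1$ punctures, by collapsing the boundary of the disk. This does not change its entropy. See [FLP, FM] for background.

Let $\mathcal X=\{\beta_i\}$ be a finite family. The efficiency of a nontrivial element of the semigroup it generates is its entropy divided by its least length as a word in $\mathcal X$. Hence
$$\mathrm{Eff}(\mathcal X)=\sup_w \frac{h(\beta_w)}{|w|},$$
and an optimal element exists exactly when some word attains this supremum.

Fix a complete hyperbolic metric of finite area, with length function $\ell$. Let $\|f\|=\sup_\gamma \ell(f\gamma)/\ell(\gamma)$, the supremum being over essential simple closed curves. This is finite and submultiplicative. By Thurston's theory, $h(f)$ is the largest exponential growth rate of the length of such a curve, so
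$$h(f)\le\log\|f\|. \tag{2.3}$$

### 2.3. Penner's construction

Let $\mathcal A$ and $\mathcal B$ be multicurves in minimal position which together fill an orientable, possibly punctured, surface. Let $\Omega$ be the matrix of geometric intersection numbers on $\mathcal A\sqcup\mathcal B$. Write $t_c$ for the right Dehn twist if $c\in\mathcal A$, and the left Dehn twist if $c\in\mathcal B$. Put $Q_c=I+\Omega D_c$, where $D_c$ is the projection onto the $c$-coordinate.

**Theorem 2.1** (Penner [Pe]; see also [SS])**.** *If every curve occurs among $c_1,\dots,c_k$, then $t_{c_1}\cdots t_{c_k}$ is pseudo-Anosov with dilation $\rho(Q_{c_1}\cdots Q_{c_k})$.*

We call $Q_{c_1}\cdots Q_{c_k}$ the *Penner matrix* of the product. The theorem is usually stated with $I+D_c\Omega$ in place of $Q_c$. The two versions agree by (2.1), because $\Omega(I+D_c\Omega)=Q_c\Omega$ and the nonnegative symmetric matrix $\Omega$ has no zero row.

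**Lemma 2.2.** *Let $(X_{ab})$ be a rectangular integer matrix with all entries at least $2$. Some punctured disk contains filling multicurves with $i(a,b)=2X_{ab}$.*

*Proof.* Draw disjoint thin horizontal ovals for the rows and disjoint thin vertical ovals for the columns, so that each horizontal oval meets each vertical one in four points. A small wiggle replaces one crossing by any odd number of crossings, so we can arrange $2X_{ab}$ crossings. The union of the curves is connected, so its bounded complementary regions are disks. Put a puncture in each. The curves now fill, and are in minimal position by the bigon criterion. Two curves of the same family bound disjoint disks containing punctures, so they are not isotopic. ∎

Dehn twists in a punctured disk are pure braids.

## 3. Realizing a family of matrices

Throughout this section $\{A_i\}$ satisfies the hypotheses of Theorem 1.1, including the congruence. Let $C$ be the contracted cone, and fix $v$ in its interior. We first reduce the theorem to a recurrence for integer matrices, and then solve the recurrence.

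### 3.1. Multitwists as shears

Let $\mathcal A,\mathcal B\subset\mathbb Z^N$ be finite sets, each spanning $\mathbb R^N$, with $a\cdot b\ge2$ for all $a\in\mathcal A$ and $b\in\mathcal B$. By Lemma 2.2 we may regard them as filling multicurves with $i(a,b)=2\,a\cdot b$.

For $x,y\in\mathbb R^N$, let $\iota(x,y)\in\mathbb R^{\mathcal A\sqcup\mathcal B}$ have $a$-coordinate $a\cdot y$ and $b$-coordinate $b\cdot x$. The linear map $\iota$ is injective, and by definition of $Q_c$,
$$Q_a\,\iota(x,y)=\iota(x+2aa^Ty,\ y),\qquad Q_b\,\iota(x,y)=\iota(x,\ y+2bb^Tx). \tag{3.1}$$

Call $P$ *$\mathcal A$-full* if $P=\sum_{a\in\mathcal A}m_a\,aa^T$ with all $m_a$ positive integers. By (3.1), the multitwist $\prod t_a^{m_a}$ then acts as $(x,y)\mapsto(x+2Py,y)$. Likewise a $\mathcal B$-full matrix $P$ gives a multitwist acting as $(x,y)\mapsto(x,y+2Px)$. Alternating the two kinds produces the recurrence
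$$V_{j+1}=V_{j-1}+2P_jV_j. \tag{3.2}$$

### 3.2. Three lemmas on symmetric matrices

The first lemma is checked by direct multiplication.

**Lemma 3.1.** *Suppose $LU=I$ and $U^T\Delta$ is symmetric. Then*
$$P=\Delta L+L^T\Delta^T-L^TU^T\Delta L$$
*is symmetric and satisfies $PU=\Delta$.*

By an *open cone* we mean a nonempty open set $K\subset\mathbb R^N\setminus\{0\}$ invariant under positive scalars. It need not be convex. Let $\mathcal S(K)$ be the convex cone of nonempty finite sums $\sum\xi_k\xi_k^T$ with $\xi_k\in K$.

**Lemma 3.2.** *The set $\mathcal S(K)$ is relatively open in the positive semidefinite matrices.*

*Proof.* Write $P\in\mathcal S(K)$ as $GG^T$, where the columns of $G$ lie in $K$. By splitting terms we may assume there are at least $N$ columns. Polar decomposition gives $G=P^{1/2}O$ with $OO^T=I$. If $P'$ is positive semidefinite and close to $P$, then $G'=(P')^{1/2}O$ has its columns in $K$, and $P'=G'G'^T$. ∎

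**Lemma 3.3.** *Given finitely many positive definite matrices in $\mathcal S(K)$, there is a finite spanning set $\Xi\subset K\cap\mathbb Z^N$ with the following property. If $P^{(r)}$ are symmetric integer matrices, $\mu_r\to\infty$, and $P^{(r)}/\mu_r$ converges to one of the given matrices, then $P^{(r)}$ is $\Xi$-full for large $r$.*

*Proof.* The given matrices are interior to $\mathcal S(K)$ by Lemma 3.2. The convex cone generated by the $\xi\xi^T$ with $\xi\in K\cap\mathbb Z^N$ is dense in $\mathcal S(K)$, so it has the same interior. Hence the given matrices are interior to the cone $\mathcal S_\Xi$ generated by the $\xi\xi^T$ for $\xi$ in some finite set $\Xi\subset K\cap\mathbb Z^N$.

An open convex subcone of $K$ contains a basis of $\mathbb Z^N$: take a primitive vector in it, complete to a basis, and add large multiples of the first vector to the others. Add this basis and its pairwise sums to $\Xi$. The $\xi\xi^T$ now generate the group of symmetric integer matrices.

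Only finitely many integer matrices have the form $\sum c_\xi\xi\xi^T$ with all $c_\xi\in[0,1)$. Choose an integer $k$ such that each of them is an integer combination of the $\xi\xi^T$ with coefficients of absolute value less than $k$. For large $r$, the matrix $P^{(r)}-k\sum\xi\xi^T$ lies in $\mathcal S_\Xi$. Split its nonnegative coefficients into integer and fractional parts. The fractional parts sum to one of the finitely many matrices above. Rewriting that matrix expresses $P^{(r)}$ with positive integer coefficients. ∎

### 3.3. A factorization over the reals

Subscripts on the cones $C_j$ are read modulo $2$.

**Proposition 3.4.** *There are open cones $C_0,C_1$ in some $\mathbb R^p$, with $\xi\cdot\xi'>0$ for all $\xi\in C_0$ and $\xi'\in C_1$, such that the following holds. For each $i$ there are integer $p\times d$ matrices $W_0,\dots,W_5$ and real positive definite matrices $S_1,\dots,S_4$ satisfying:*

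*(a) $W_0$ and $W_1$ do not depend on $i$, and $W_4=W_0A_i$, $W_5=W_1A_i$;*

*(b) $S_jW_j=W_{j+1}$ and $S_j\in\mathcal S(C_j)$ for $1\le j\le4$;*

*(c) each $W_j$ has an integer left inverse, and $W_{j+1}\equiv W_{j-1}\pmod 2$ for $1\le j\le 4$;*

*(d) $W_0v\in C_1$ and $W_1v\in C_0$.*

*Proof.* We begin by passing to positive matrices. The transposes $A_i^T$ contract the dual cone $C^*$. So there are rational vectors $\varphi_1,\dots,\varphi_l$ in the interior of $C^*$ which generate a cone whose interior contains every $A_i^T(C^*\setminus\{0\})$. Each $A_i^T\varphi_k$ is then a combination of $\varphi_1,\dots,\varphi_l$ with positive rational coefficients. The matrix $\Phi$ with rows $\varphi_k^T$ is injective, $\Phi v$ is positive, and
$$\Phi A_i=\hat A_i\Phi$$
for positive rational matrices $\hat A_i$.

Choose a positive symmetric rational matrix $F$ so close to $I$ that every $B_i=F^{-3}\hat A_i$ is positive. For a given $i$, put
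$$G_1=\begin{pmatrix}B_i^T\\F\end{pmatrix},\quad G_2=\begin{pmatrix}0\\I\end{pmatrix},\quad G_3=\begin{pmatrix}F\\F\end{pmatrix},\quad G_4=\begin{pmatrix}I\\0\end{pmatrix},\quad U_0=\begin{pmatrix}\Phi\\ \Phi\end{pmatrix},\quad U_1=\begin{pmatrix}\Phi\\0\end{pmatrix},$$
and let $U_{j+1}=G_jG_j^TU_j$ for $1\le j\le 4$. Successive multiplication gives
$$G_j^TU_j=F^{j-1}B_i\Phi=F^{j-4}\Phi A_i .$$
Thus each $G_j^TU_j$ is injective, $U_4=U_0A_i$, and $U_5=U_1A_i$.

Let $p=2l+2d$, and append $2d$ zero rows to every $G_j$ and $U_j$. The columns of $G_1$ (for all $i$) and of $G_3$, and the vector $U_0v$, are positive in their first $2l$ coordinates. The columns of $G_2$ and $G_4$, and the vector $U_1v$, are nonnegative and nonzero in these coordinates. Let $C_1$ and $C_0$ be conical neighborhoods of the first and second of these finite sets, small enough that they pair positively.

Let $S_j'$ be $G_jG_j^T$ plus a small positive multiple of the orthogonal projection onto $(\operatorname{range}U_j)^\perp$. Then $S_j'U_j=U_{j+1}$. It is positive definite because $G_j^TU_j$ is injective, and it lies in $\mathcal S(C_j)$ by Lemma 3.2.

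It remains to arrange integrality. In row blocks of sizes $2l,d,d$, put
$$Z_0=Z_2=\begin{pmatrix}0\\I\\0\end{pmatrix},\qquad Z_1=Z_3=\begin{pmatrix}0\\0\\I\end{pmatrix},\qquad Z_4=Z_0A_i,\qquad Z_5=Z_1A_i.$$
Let $W_j=\kappa U_j+Z_j$, where $\kappa$ is a large integer, the same for all $i$, such that all entries of all the $\kappa U_j$ are even integers. Then (a) holds. Statement (c) holds because $A_i\in GL(d,\mathbb Z)$ and $A_i\equiv I\pmod 2$. Since $W_j/\kappa\to U_j$, statement (d) holds for large $\kappa$.

Finally, $W_j^TW_{j+1}=\kappa^2U_j^TU_{j+1}$ is symmetric. Apply Lemma 3.1 with
$$U=W_j/\kappa,\qquad L=(U^TU)^{-1}U^T,\qquad \Delta=(W_{j+1}-S_j'W_j)/\kappa=O(1/\kappa).$$
As $L$ stays bounded, we obtain a symmetric matrix $S_j=S_j'+O(1/\kappa)$ with $S_jW_j=W_{j+1}$. For large $\kappa$ it is positive definite and lies in $\mathcal S(C_j)$. ∎

### 3.4. Tensoring with a cubic unit

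Let
$$H=\begin{pmatrix}0&1&1\\1&1&2\\1&2&2\end{pmatrix}.$$
Its characteristic polynomial $x^3-3x^2-4x-1$ has one root $\eta_1\in(4,5)$ and two roots $\eta_2,\eta_3\in(-1,0)$. The product of the roots is $1$, so $|\eta_2|,|\eta_3|>1/\eta_1$. Modulo $2$ the polynomial is irreducible and divides $x^7-1$, so $H^7\equiv I\pmod 2$. Let $e$ be a unit eigenvector for $\eta_1$, and let $\pi=ee^T$.

**Proposition 3.5.** *There are an integer $r>0$ and finite spanning sets $\mathcal A,\mathcal B\subset\mathbb Z^{3p}$, with all $a\cdot b\ge2$, such that the matrices $V_j=W_j\otimes H^{rj}$ have the following properties.*

*(a) For each $i$ and $1\le j\le4$, equation (3.2) holds with a matrix $P_j$ which is $\mathcal A$-full for odd $j$ and $\mathcal B$-full for even $j$.*

*(b) For $z_0=v\otimes e$, the vector $\iota(V_0z_0,V_1z_0)$ is positive.*

*Proof.* Let $r\to\infty$ through odd multiples of $7$, and write $T=H^r$.

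*Step 1: an integer solution.* Equation (3.2) is equivalent to
$$P_j\,(W_j\otimes I)=\tfrac12\left(W_{j+1}\otimes T-W_{j-1}\otimes T^{-1}\right). \tag{3.3}$$
The right side is an integer matrix, by Proposition 3.4(c) and $T\equiv I\pmod 2$. Put $S_0=S_4$. Then $S_0W_0=W_1$, since $A_i$ is invertible. So (3.3) has the real symmetric solution
$$P_j^*=\tfrac12\left(S_j\otimes T-S_{j-1}^{-1}\otimes T^{-1}\right).$$

Round $P_j^*$ to a symmetric integer matrix $P_j'$, and put $U=W_j\otimes I$ and $\Delta=(P_j^*-P_j')U$. Then $\Delta$ is an integer matrix which is bounded as $r\to\infty$, and $U^T\Delta$ is symmetric. Apply Lemma 3.1 with a fixed integer left inverse of $U$, and add the result to $P_j'$. This gives a symmetric integer solution $P_j=P_j^*+O(1)$ of (3.3).

*Step 2: balancing.* Since $r$ is odd, the eigenvalues $\nu_k=\eta_k^r-\eta_k^{-r}$ of $T-T^{-1}$ are all positive. They tend to infinity, and $\nu_2,\nu_3=o(\nu_1)$. Let $\mu=(\nu_1\nu_2\nu_3)^{1/3}$, so that $\mu\to\infty$ and $\nu_1/\mu\to\infty$.

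The ring $\mathbb Z[H]$ is an order in a totally real cubic field. By Dirichlet's unit theorem, the logarithms of the absolute eigenvalues of its units form a lattice in the plane $x_1+x_2+x_3=0$. Hence there is a unit $E\in\mathbb Z[H]$, depending on $r$, such that
$$\mu^{-1}E^{-2}(T-T^{-1})$$
has its eigenvalues in a fixed compact subset of $(0,\infty)$. Choose the sign of $E$ so that its eigenvalue on $e$ is positive. Passing to a subsequence, we may assume that the displayed matrix converges to a positive definite matrix $\Theta$ commuting with $H$. Computing in an eigenbasis of $H$, we get
$$\frac{E^{-2}T}{\mu}\to\Theta\pi,\qquad -\frac{E^{-2}T^{-1}}{\mu}\to\Theta(I-\pi),\qquad \frac{\|E^{-1}\|^2}{\mu}\to0,\qquad \frac{\mu E^2}{\nu_1}\to\Theta^{-1}\pi. \tag{3.4}$$

Let $\hat E=I\otimes E$, a symmetric element of $GL(3p,\mathbb Z)$. By Step 1 and (3.4),
$$\mu^{-1}\hat E^{-1}P_j\hat E^{-1}\longrightarrow \Pi_j:=\tfrac12\,S_j\otimes\Theta\pi+\tfrac12\,S_{j-1}^{-1}\otimes\Theta(I-\pi).$$
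The limit is positive definite.

*Step 3: the curves.* For $\xi\in\mathbb R^p\otimes\mathbb R^3$ put $\bar\xi=(I\otimes e^T)\xi$, and let $K_j$ be the open cone $\{\xi:\bar\xi\in C_j\}$. We claim that $\Pi_j\in\mathcal S(K_j)$.

The first summand of $\Pi_j$ is a sum of terms $\xi\xi^T$ with $\xi\in K_j$. The second is a sum of terms $\zeta\zeta^T$ with $\bar\zeta=0$. After splitting terms, we may pair those of the first sum with those of the second. The claim then follows from
$$\xi\xi^T+\zeta\zeta^T=\tfrac12(\xi+\zeta)(\xi+\zeta)^T+\tfrac12(\xi-\zeta)(\xi-\zeta)^T.$$

Apply Lemma 3.3 to the matrices $\Pi_1,\Pi_3$ for all $i$, obtaining $\Xi_1\subset K_1$. Apply it to the matrices $\Pi_2,\Pi_4$ for all $i$, obtaining $\Xi_0\subset K_0$. These two sets do not depend on $r$. Put $\mathcal A=\hat E\,\Xi_1$ and $\mathcal B=\hat E\,\Xi_0$. Then (a) holds for large $r$ in the subsequence.

For $a=\hat E\xi$ and $b=\hat E\xi'$, the last limit in (3.4) gives
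$$\frac{\mu}{\nu_1}\,a\cdot b\longrightarrow (e^T\Theta^{-1}e)\;\bar\xi\cdot\bar\xi'>0.$$
So $a\cdot b\ge2$ for large $r$. Finally, $a\cdot V_1z_0$ and $b\cdot V_0z_0$ are positive multiples of $\bar\xi\cdot W_1v$ and $\bar\xi'\cdot W_0v$. These are positive by Proposition 3.4(d), which proves (b). ∎

### 3.5. Proof of Theorem 1.1

Realize $\mathcal A$ and $\mathcal B$ as curves, as in §3.1. Let $\beta_i$ perform in turn the four multitwists given by the matrices $P_1,\dots,P_4$ belonging to $i$. Every curve is twisted, so each $\beta_w$ is pseudo-Anosov. Let $Q_i$ be the Penner matrix of $\beta_i$. By (3.1), (3.2) and Proposition 3.4(a), for every $z\in\mathbb R^{3d}$,
$$Q_i\,\iota(V_0z,V_1z)=\iota(V_4z,V_5z)=\iota(V_0z',V_1z'),\qquad z'=(A_i\otimes H^{4r})z.$$
The linear map $z\mapsto\iota(V_0z,V_1z)$ is injective and independent of $i$, and it sends $z_0$ to a positive vector. Using (2.1) twice,
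$$\rho(Q_w)=\lim_{k\to\infty}\left\|(A_w\otimes H^{4r|w|})^k(v\otimes e)\right\|^{1/k}=\eta_1^{4r|w|}\rho(A_w).$$
By Theorem 2.1, the first statement holds with $\theta=\eta_1^{4r}$.

The congruence was used only to divide by $2$ in (3.3). To dispense with it, it suffices to realize the intersection numbers $a\cdot b$ in place of $2\,a\cdot b$. Take $a\cdot b$ unit squares for each pair $(a,b)$. Glue the squares with a given $a$ into a horizontal cylinder, and those with a given $b$ into a vertical cylinder. The result is a connected closed translation surface, whose core curves fill and are in minimal position. Distinct curves in one family have distinct intersection vectors, because $\mathcal A$ and $\mathcal B$ span, so they are not isotopic. The proof now goes through with the factor $2$ omitted. ∎

**Remark 3.6.** Each $Q_i$ is positive, since every $a$ meets every $b$ and the four multitwists alternate between the families. The same is true for the product in reverse order, which is the Penner matrix of $\beta_i^{-1}$ with the roles of $\mathcal A$ and $\mathcal B$ exchanged.

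## 4. Generating sets with no optimal protocol

We construct matrices whose products are indexed by periodic sequences of signs. An optimal sequence will be forced to have the form $\cdots(-,*,+)(-,*,+)\cdots$. The sequence in the starred positions must then solve a problem of the same kind, with a third of the period.

### 4.1. Two matrices and a substitution

Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For $\omega\in\mathbb R^2$ with $\tau=|\omega|^2>2$, put
$$M_\pm=\omega\omega^T\pm J.$$
A rotation conjugates this pair to $\begin{pmatrix}\tau&\pm1\\ \mp1&0\end{pmatrix}$, so $\det M_\pm=1$. For a sequence $s\in\{\pm1\}^{\mathbb Z}$ of period $p$, let
$$\Lambda_\tau(s)=\frac1p\log\rho(M_{s_0}\cdots M_{s_{p-1}}).$$
We write $\langle f\rangle_s$ for the average of a function $f$ over the shifts of $s$. We call $f$ *even* if $f(-s)=f(s)$ for all $s$.

**Lemma 4.1.** *With $q=\tau^{-2}$ we have $|\Lambda_\tau(s)-\log\tau|\le\log 2$ and*
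$$\Lambda_\tau(s)=\log\tau+\sum_{n\ge1}q^n\langle f_n\rangle_s .$$
*Here $f_n$ is an even function of $s_0,\dots,s_n$, independent of $\tau$, with $|f_n|\le4^n$. The first three are*
$$f_1=-s_0s_1,\qquad f_2=-s_0s_2-\tfrac12,\qquad f_3=-s_0s_3-\tfrac43s_0s_1-s_1s_2 .$$

*Proof.* For complex $|q|<1/4$, the maps $R\mapsto1\pm q/R$ are contractions of the disk $|R-1|\le1/2$. So the recursion $R_k=1-qs_ks_{k+1}/R_{k+1}$ has a unique solution in that disk, holomorphic in $q$. For $q=\tau^{-2}$, put $y_k=(1,-s_k/(\tau R_k))^T$. In the rotated coordinates, $M_{s_k}y_{k+1}=\tau R_k\,y_k$. Thus the product over a period has the eigenvalue $\prod\tau R_k>1$. Its determinant is $1$, so $\Lambda_\tau(s)=\log\tau+\langle\log R_0\rangle_s$.

Let $f_n$ be the coefficient of $q^n$ in $\log R_0$. Since $|\log R_0|\le\log2$, Cauchy's estimate gives $|f_n|\le4^n$. The recursion shows that $f_n$ is even and depends only on $s_0,\dots,s_n$. It also gives
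$$R_0=1-qs_0s_1-q^2s_0s_2-q^3(s_0s_3+s_0s_1)+O(q^4),$$
and taking the logarithm yields the three formulas. ∎

In particular $\Lambda_\tau(-s)=\Lambda_\tau(s)$. Let $\sigma$ be the substitution which replaces each sign $x$ by the block $(-,x,+)$. Since $M_-=M_+^T$ and $M_+^TJM_+=J$, we have
$$M_-M_\pm M_+=\omega'\omega'^T\pm J,\qquad \omega'=M_-\omega=\tau\omega-J\omega,\qquad |\omega'|^2=\tau^3+\tau.$$
Therefore
$$\Lambda_\tau(\sigma s)=\tfrac13\Lambda_{\tau^3+\tau}(s). \tag{4.1}$$

### 4.2. A frustrated sum

A *transversal* is a triple in $\{0,\dots,8\}$ with one element in each residue class modulo $3$. Let $\mathcal T$ be the list of all $27$ transversals, together with $K=36000$ extra copies of $\{0,1,2\}$. Let $\mathcal M$ list the three positive differences of each member of $\mathcal T$, with repetitions. Every $m\in\mathcal M$ belongs to $\{1,2,4,5,7,8\}$. For periodic $s$, define
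$$\Psi_\tau(s)=\sum_{m\in\mathcal M}\frac1m\sum_{c=0}^{m-1}\Lambda_\tau\big((s_{c+mk})_{k\in\mathbb Z}\big).$$
This is invariant under shifts and under a global change of sign.

Index $\sigma s$ so that $(\sigma s)_{3k}=s_k$, and let $m\equiv\epsilon\pmod3$ with $\epsilon=\pm1$. The subsequence $((\sigma s)_{3c+mk})_k$ equals $\epsilon\,\sigma\big((\epsilon s_{c+mk})_k\big)$. As $c$ runs over the residues modulo $m$, so does $3c$. Hence (4.1) gives
$$\Psi_\tau(\sigma s)=\tfrac13\Psi_{\tau^3+\tau}(s). \tag{4.2}$$

Let $D_n(s)$ be the sum, over $\Delta\in\mathcal T$, of the frequency of those $k$ for which $s$ is constant on $k+n\Delta$. For three signs, $xy+yz+xz$ equals $3$ if they agree and $-1$ otherwise. Thus $\sum_{m\in\mathcal M}\langle s_0s_{nm}\rangle_s=4D_n(s)-|\mathcal T|$. By Lemma 4.1,
$$\Psi_\tau(s)=c(\tau)-4\left[(q+\tfrac73q^3)D_1+q^2D_2+q^3D_3\right]+\sum_{n\ge4}q^n\sum_{m\in\mathcal M}\big\langle f_n(s_0,s_m,\dots,s_{nm})\big\rangle_s, \tag{4.3}$$
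where $c(\tau)$ does not depend on $s$.

### 4.3. Repairing a sequence

The *window* at $k$ is $s_k,\dots,s_{k+8}$. Its three *columns* are the triples $(s_j,s_{j+3},s_{j+6})$ for $j=k,k+1,k+2$. A window is *good* if one column is $+++$, one is $---$, and the third is not constant. Otherwise it is *bad*. A sequence is good if all its windows are.

Adjacent windows share two columns. So along a run of good windows, each residue class modulo $3$ keeps its role. It follows that, up to shift and sign, the good sequences are exactly the sequences $\sigma x$ where $x$ has no three consecutive equal terms.

**Lemma 4.2.** *Let $s$ be periodic, and suppose its bad windows have frequency $\delta>0$. There is a good periodic sequence $s'$ such that*
$$|\langle f\rangle_s-\langle f\rangle_{s'}|\le17L\delta$$
*for every even function $f$ of $L$ consecutive terms with $|f|\le1$.*

*Proof.* Let $s$ have period $p$, with $b=\delta p$ bad windows per period. Between the starting positions of two successive bad windows, the residue classes have fixed roles. Keep the complete blocks $\pm(-,x,+)$, centered on the nonconstant class, which lie strictly between these two positions. In each period this leaves at most $b$ nonempty pieces and discards at most $5b$ terms. If nothing is left, then $\delta\ge1/5$ and any good periodic $s'$ will do.

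Otherwise, change the sign of each piece if necessary so that its blocks are $(-,x,+)$, and join the pieces cyclically. If one piece ends with $\sigma(x)$ and the next begins with $\sigma(y)$, insert $\sigma(-x)\sigma(-y)$ between them. No three consecutive block centers now agree, so the resulting sequence $s'$ is good. It has a period $p'$ with $|p-p'|\le6b$.

Intervals of length $L$ lying inside a piece contribute equally to the sums of $f$ over a period of $s$ and of $s'$. There are at most $b(L+4)$ other intervals for $s$, and at most $b(L+5)$ for $s'$. Allowing for the change of period, the averages differ by at most $(2L+9)\delta+6\delta\le17L\delta$. ∎

**Lemma 4.3.** *There is a $\tau_*$ such that for all $\tau\ge\tau_*$, and all $s$ and $s'$ as in Lemma 4.2, we have $\Psi_\tau(s')>\Psi_\tau(s)$.*

*Proof.* Let $\delta_1$ be the frequency of windows in which $s$ is constant on some transversal. These windows are bad, and $D_1(s)\ge\delta_1$. Every other window has a column $+++$ and a column $---$. It has exactly two constant columns if it is good, and three if it is bad.

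Let $t(s)$ be the frequency of $k$ with $s_k=s_{k+3}=s_{k+6}$. The mean number of constant columns in a window is $3t(s)$, so
$$3t(s)-2\ge(\delta-\delta_1)-2\delta_1 .$$
For the good sequence we have $t(s')=2/3$. Also $D_1(s')=D_2(s')=0$, since a triple meeting all three residue classes contains both signs of $s'$.

Now $D_3$ is $Kt$ plus $27$ averages of even indicator functions, each depending on at most $25$ consecutive terms. Lemma 4.2 gives
$$D_3(s)-D_3(s')\ge K(\delta/3-\delta_1)-27\cdot17\cdot25\,\delta=525\,\delta-K\delta_1 .$$
Apply Lemma 4.2 also to the last sum in (4.3), and use $D_2(s)\ge0$. We obtain
$$\Psi_\tau(s')-\Psi_\tau(s)\ge4(q-Kq^3)\,\delta_1+\Big(2100\,q^3-17|\mathcal M|\sum_{n\ge4}(8n+1)(4q)^n\Big)\delta .$$
The two coefficients do not depend on $s$, and both are positive for small $q$. ∎

### 4.4. Computing the maximal efficiency

Let $\tau_0=\tau$ and $\tau_{k+1}=\tau_k^3+\tau_k$, and put $\alpha(\tau)=\lim_k\tau_k^{1/3^k}$. Let $\Psi^*_\tau$ be the supremum of $\Psi_\tau$ over periodic sequences.

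**Proposition 4.4.** *For $\tau\ge\tau_*$ and all $k\ge 0$,*
$$\Psi_\tau^*=3^{-k}\Psi^*_{\tau_k}=|\mathcal M|\log\alpha(\tau).$$
*No periodic sequence attains this supremum.*

*Proof.* By Lemma 4.3 the supremum may be taken over good sequences, and hence over the sequences $\sigma x$. So (4.2) gives $\Psi^*_\tau=\frac13\Psi^*_{\tau_1}$, and the first equality follows by iteration. By Lemma 4.1, $\Psi^*_{\tau_k}=|\mathcal M|\log\tau_k+O(1)$, which gives the second.

Suppose that a maximizer exists for some $\tau\ge\tau_*$. Among all such $\tau$, choose a maximizer with the smallest period $p$. By Lemma 4.3 it is good, so we may take it to be $\sigma x$. It is constantly $+$ on one residue class and constantly $-$ on another, which forces $3\mid p$. Then $x$ has period $p/3$, and by (4.2) it maximizes $\Psi_{\tau_1}$. This contradicts the choice of $p$. ∎

A monic polynomial $g$ of degree $D\ge2$ has a Böttcher function $\phi(z)\sim z$ near infinity, satisfying $\phi(g(z))=\phi(z)^D$. Becker and Bergweiler [BB] proved the following. If $g$ has algebraic coefficients and is not linearly conjugate to $z^D$ or to plus or minus a Chebyshev polynomial, then $\phi$ takes transcendental values at all algebraic points near infinity.

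The polynomial $z^3+z$ has a fixed point of multiplier $1$, and the excluded polynomials have none. For large real $\tau$, its Böttcher function equals $\alpha(\tau)$. Thus $\alpha(\tau)$ is transcendental for every large integer $\tau$.

**Theorem 4.5.** *There is a finite family of pure braids, all of whose nonempty products are pseudo-Anosov, which has no optimal product. Its maximal efficiency $\mathcal E$ is the logarithm of a transcendental number.*

*Proof.* Take $\omega=(x,1)^T$ with $x$ a large odd integer. Then $\tau=x^2+1$, and
$$M_\pm=\begin{pmatrix}x^2&x\pm1\\x\mp1&1\end{pmatrix}$$
are positive elements of $SL(2,\mathbb Z)$ congruent to $I$ modulo $2$. Every $m\in\mathcal M$ divides $280$. For $u=(u_0,\dots,u_{279})\in\{\pm1\}^{280}$, let
$$A_u=\bigotimes_{m\in\mathcal M}\ \bigotimes_{c=0}^{m-1}\ M_{u_c}M_{u_{c+m}}\cdots M_{u_{c+280-m}} .$$
These matrices are positive, unimodular, and congruent to $I$ modulo $2$. Let $\beta_u$ and $\theta$ be given by Theorem 1.1.

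A word $w$ in the letters $u$ spells one period of a sequence $s$, and every periodic sequence arises in this way. The spectral radius is multiplicative over tensor factors, so
$$h(\beta_w)/|w|=\log\theta+280\,\Psi_\tau(s). \tag{4.4}$$
By Proposition 4.4 the supremum is not attained, and $e^{\mathcal E}=\theta\,\alpha(\tau)^{280|\mathcal M|}$. This is transcendental because $\theta$ is algebraic. ∎

### 4.5. Symmetric generating sets

Let $n_0$ be the number of strings in Theorem 4.5. The curves used there cut the sphere into $n_0+1$ regions, each with one puncture. Given $g+p>n_0$, distribute $g$ handles and $p$ punctures among these regions instead, with at least one in each. For a braid group on more than $n_0$ strings, put the extra punctures in a bounded region.

The curves remain in minimal position. Define $\beta_u\in G$ by the same products of twists. Each $\beta_w$ is pseudo-Anosov, with the same dilation as before, on the subsurface filled by the curves, and is the identity outside it. So (4.4) still holds.

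**Lemma 4.6.** *There is a constant $c_0$ such that $\log\|\beta_w^{\pm1}\|\le|w|\mathcal E+c_0$ for all words $w$.*

*Proof.* For a simple closed curve $\gamma$, let $\mathbf i(\gamma)$ be the vector of its intersection numbers with the curves of $\mathcal A\sqcup\mathcal B$. By the collar lemma, $\|\mathbf i(\gamma)\|=O(\ell(\gamma))$. A twist about $c$ inserts one copy of $c$ at each crossing, so
$$\mathbf i(t_c^{\pm1}\gamma)\le Q_c\,\mathbf i(\gamma),\qquad \ell(t_c^{\pm1}\gamma)\le\ell(\gamma)+i(\gamma,c)\,\ell(c).$$
By Remark 3.6, (2.2) and Theorem 2.1, the Penner matrix of a product of $k$ of the $\beta_u$, or of $k$ of their inverses, has norm $O(e^{k\mathcal E})$. After $k$ letters the intersection vector therefore has norm $O(e^{k\mathcal E}\ell(\gamma))$, and the next letter increases the length by $O(e^{k\mathcal E}\ell(\gamma))$. Since $\mathcal E>0$, summing over $k<|w|$ proves the lemma. ∎

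**Proof of Theorem 1.2.** Let $\mathcal X_0$ be any finite symmetric generating set of $G$. Enlarge $c_0$ so that $\log\|f\|\le c_0$ for all $f\in\mathcal X_0$.

For $u\in\{\pm1\}^{280}$, cut $\sigma^k(u)$ into $3^k$ blocks of length $280$, and let $\gamma_u$ be the product of the corresponding $\beta$'s. By (4.2), (4.4) and Proposition 4.4, the entropy per letter of words in the $\gamma_u$ has supremum $3^k\mathcal E$, and this supremum is not attained.

The words $\sigma^k(+)$ and $\sigma^k(-)$ differ only in their middle term. So the first $N_k$ factors and the last $N_k$ factors of $\gamma_u$ do not depend on $u$, where $N_k=\lfloor(3^k-1)/560\rfloor$. Fix $k$ with $N_k\mathcal E>c_0$, and let
$$\mathcal X=\mathcal X_0\cup\{\gamma_u^{\pm1}\}.$$
Certainly $\mathrm{Eff}(\mathcal X)\ge3^k\mathcal E$. It suffices to show that every word of length $L\ge1$ in $\mathcal X$ has entropy strictly less than $L\,3^k\mathcal E$. We already know this for words in the $\gamma_u$ alone, and hence for words in the $\gamma_u^{-1}$ alone.

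Entropy is invariant under conjugation, so we may read any other word cyclically. Cut it into maximal runs of $\gamma$'s, maximal runs of $\gamma^{-1}$'s, and single letters of $\mathcal X_0$. Suppose there are $x$ such single letters, and $y$ junctions between runs of opposite sign. Then $x+y\ge1$, and there are at most $x+y$ runs.

At each of the $y$ junctions, cancel the $N_k$ common factors on both sides. These cancellations do not overlap, since $2N_k<3^k$. Apply Lemma 4.6 to what remains of each run. By (2.3), the entropy is at most
$$(L-x)3^k\mathcal E-2yN_k\mathcal E+(x+y)c_0+xc_0=L\,3^k\mathcal E-x(3^k\mathcal E-2c_0)-y(2N_k\mathcal E-c_0).$$
This is less than $L\,3^k\mathcal E$. Hence $\mathrm{Eff}(\mathcal X)=3^k\mathcal E$ and no element attains it. Its exponential is transcendental by Theorem 4.5. ∎

## 5. Optimality is undecidable

An instance of Post's correspondence problem is a finite list of pairs $(u_i,v_i)$ of words in the alphabet $\{1,2\}$. A solution is a nonempty sequence of indices with $u_{i_1}\cdots u_{i_k}=v_{i_1}\cdots v_{i_k}$. No algorithm decides whether a solution exists [Po]. In the spirit of [BT], we arrange that a solution produces a small gain in growth rate. All instances will be encoded by products of seven fixed matrices, so that Theor 1.1 is applied only once.

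### 5.1. Seven matrices

The matrices $\Gamma_1=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and $\Gamma_2=\Gamma_1^T$ generate a free monoid. Identify $\mathbb R^8$ with the space of pairs $x=(X,Y)$ of $2\times2$ matrices. For words $u,v$, let $D(u,v)$ be the map $(X,Y)\mapsto(\Gamma_uX,\Gamma_vY)$. On $\mathbb R^{65}=\mathbb R\oplus(\mathbb R^8\otimes\mathbb R^8)$, put
$$\hat D(u,v)=1\oplus\big(D(u,v)\otimes D(u,v)\big),\qquad y_0=1\oplus\big((I,I)\otimes(I,I)\big).$$
There is an integer linear functional $\varphi$ with $\varphi(t\oplus(x\otimes x))=t-|X-Y|^2$, where $|\cdot|^2$ is the sum of the squares of the entries. Thus
$$\varphi(\hat D(u,v)y_0)=1\ \text{ if }u=v,\qquad \varphi(\hat D(u,v)y_0)\le0\ \text{ if }u\ne v. \tag{5.1}$$

Let $Z$ be a high power of $\begin{pmatrix}5&2\\2&1\end{pmatrix}$, and let $\mathbf 1=(1,1)^T$. Define seven linear maps of $(z,y)\in\mathbb R^2\oplus\mathbb R^{65}$:

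- *wait:* $(z,y)\mapsto(Zz,\ y)$;
- *write* (four maps): $(z,y)\mapsto(Zz,\ \hat D(u,v)y)$, where $|u|+|v|=1$;
- *start:* $(z,y)\mapsto(Zz,\ y+2(\mathbf 1\cdot z)y_0)$;
- *test:* $(z,y)\mapsto(Z(z+2\varphi(y)\mathbf 1),\ y)$.

They lie in $GL(67,\mathbb Z)$ and are congruent to $I$ modulo $2$.

**Lemma 5.1.** *If the power defining $Z$ is high enough, the seven maps contract a cone.*

*Proof.* Let $C=\{(z,y):\|y\|\le\varepsilon\min(z_1,z_2)\}$, where $\varepsilon=1/(4\|\varphi\|)$. On $C$ we have $z+2\varphi(y)\mathbf 1\ge z/2$. So for $(z,y)\in C\setminus\{0\}$, each of the seven images has both $z$-coordinates at least $\frac12(\min Z_{jk})(\mathbf 1\cdot z)$. Its $y$-part has norm at most a constant, independent of $Z$, times $\mathbf 1\cdot z$. When the entries of $Z$ are large, the image is therefore interior to $C$. ∎

### 5.2. Proof of Theorem 1.3

Apply Theorem 1.1 to the seven maps, and let $n_1$ be the resulting number of strings. Given an instance of Post's problem, choose $L$ larger than every $|u_i|+|v_i|$. Form the following products, adding waits at the end so that each consists of exactly $L$ steps:

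- $B_0$ only waits;
- $B_i$ applies $\hat D(u_i,v_i)$ by a sequence of writes;
- $B_i'$ starts, and then applies $\hat D(u_i,v_i)$;
- $B_*$ tests.

The corresponding words in the seven fixed braids form a list of pseudo-Anosov pure braids, computable from the instance. Let $\lambda=\rho(Z)$, so that $\rho(B_0)=\lambda^L$. By Theorem 1.1, the braid of $B_0$ is optimal exactly when every product of the listed matrices with $N$ steps in all has spectral radius at most $\lambda^N$.

Suppose there is no solution. Apply any such product to the interior point $(\mathbf 1,0)$ of $C$. The orbit stays in $C$, so $z$ stays positive. At each test, $y$ is therefore a nonnegative combination of vectors
$$\hat D(u_{i_1}\cdots u_{i_k},\,v_{i_1}\cdots v_{i_k})\,y_0,\qquad k\ge1 .$$
By (5.1), $\varphi(y)\le0$. It follows by induction that $0<z\le Z^N\mathbf 1$ after $N$ steps, while $\|y\|\le\varepsilon\min(z_1,z_2)$. Applying this to the powers of a product and using (2.1), we see that $B_0$ is optimal.

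Now suppose that $i_1,\dots,i_k$ is a solution. The product $B=B_*B_{i_1}\cdots B_{i_{k-1}}B'_{i_k}$ has $N=(k+1)L$ steps. By (5.1), its upper left $2\times2$ block is
$$B_{11}=Z^N+4Z^L\mathbf 1\mathbf 1^T .$$
Let $e$ be the positive unit eigenvector of the symmetric matrix $Z$. As $j\to\infty$,
$$\lambda^{-jL}B_0^jB\longrightarrow(ee^T\oplus0)\,B,$$
and the limit has spectral radius $e^TB_{11}e>\lambda^N$. For large $j$ we thus have $\rho(B_0^jB)>\lambda^{jL+N}$, so $B_0$ is not optimal.

An algorithm deciding optimality would therefore decide Post's problem. ∎
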